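\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Th]{Definition}
\newtheorem{remark}[Th]{Remark}
\newtheorem{example}[Th]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
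\newcommand{\ed}{\mathfrak{d}}
\newcommand{\ang}{\nabla^{\perp}}
\newcommand{\w}{\mathrm{w}}

\title[A Characterization of Local Energy Decay for Damped Magnetic Waves]{A Characterization of Integrated Local Energy Decay for Damped Magnetic Wave Equations on Stationary and Time-Periodic Space-Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a necessary and sufficient condition for integrated local energy decay for damped magnetic wave equations on asymptotically flat space-times which are stationary or periodic in time. Decay holds exactly when there are no growing or resonant modes and the energy that geometric optics carries along null bicharacteristics is uniformly time-integrable in compact regions. The damping may change sign, it need not dominate the magnetic potential, and ergoregions are allowed. This sharpens a theorem of Kofroth. For arbitrary time dependence, we show that the condition on bicharacteristics is equivalent to the high frequency estimate. We also show that local energy decay passes to any operator which, on each long time window, is close to one satisfying it with a fixed constant. The proofs rest on a localization in retarded time that reduces global estimates to estimates on intervals of one fixed length.
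\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and Problem Set-Up}
This paper identifies the stationary or time-periodic, asymptotically flat damped magnetic wave operators for which (integrated) local energy decay holds. Our starting point is the main theorem of Kofroth \cite{Kof23b}, which gives sufficient conditions in the stationary case. Besides spectral hypotheses, it requires that $\partial_t$ be time-like, that the damping be non-negative and dominate the imaginary part of the magnetic potential on a large ball, and that it meet every trapped ray. We replace these requirements by a single condition on the rays, prove that the resulting hypotheses are also necessary, and allow the coefficients to oscillate in time at any speed.

Let $g$ be a Lorentzian metric on $\R^4$, with coordinates $(t,x)=(x^0,\dots,x^3)$, and let $m=\operatorname{diag}(-1,1,1,1)$. We write $\partial=(\partial_t,\nabla)$, $D=-i\partial$, $r=|x|$, $\ip{x}=(1+r^2)^{1/2}$, and $B_R=\{r<R\}$. The operators of interest are
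\begin{equation}\label{P}
P=(D_\alpha+A_\alpha)g^{\alpha\beta}(D_\beta+A_\beta)+iaD_t+V=-\partial_\alpha g^{\alpha\beta}\partial_\beta+b^\alpha\partial_\alpha+W,
\end{equation}
where the damping $a$ and the potentials $A,V$ are complex-valued functions of $(t,x)$, and
\[
b^\beta=a\delta_0^\beta-2ig^{\alpha\beta}A_\alpha,\qquad W=V+g^{\alpha\beta}A_\alpha A_\beta-i\partial_\alpha(g^{\alpha\beta}A_\beta).
\]
We call $(g^{\alpha\beta},b^\alpha,W)$ the coefficients of $P$. Let $\cA_0=B_2$ and $\cA_j=\{2^j\le r<2^{j+1}\}$ for $j\geq1$.

\begin{definition}\label{AF}
The operator $P$ is \emph{asymptotically flat} if
\begin{enumerate}
\item its coefficients are smooth, and they and each of their derivatives are bounded on $\R^4$;
\item the time slices are uniformly space-like, in the sense that for some $c_g>0$,
\[
-g^{00}\ge c_g,\qquad (g^{0j}\xi_j)^2-g^{00}g^{jk}\xi_j\xi_k\ge c_g|\xi|^2;
\]
\item there is a summable sequence $(c_j)$ such that, with $c(x)=c_j$ on $\cA_j$,
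\[
|g-m|+\ip{x}\big(|\partial g|+|b|\big)+\ip{x}^2|W|\le c(x).
\]
\end{enumerate}
A \emph{class} $\cP$ is the set of all operators satisfying (1)--(3) with given bounds and a given sequence $(c_j)$.
\end{definition}

The operators of \cite{Kof23b} are asymptotically flat in this sense. A class is invariant under time translations. It is compact for locally uniform convergence of the coefficients, which on a class is the same as convergence in $C^\infty_{\mathrm{loc}}$.

A \emph{ray} is a null bicharacteristic of $p=g^{\alpha\beta}\zeta_\alpha\zeta_\beta$, where $\zeta=(\tau,\xi)\neq0$. On a ray, $\sigma:=|g^{0\alpha}\zeta_\alpha|$ is comparable to $|\xi|$, and we use $t\in\R$ as the parameter. A ray is \emph{trapped} if $x(t)$ is bounded on $\R$. We define the \emph{effective damping} and the \emph{gain} along a ray by
\begin{equation}\label{gain}
\ed=-\frac{\re b^\alpha\zeta_\alpha}{g^{0\beta}\zeta_\beta}=-\frac{\tau\re a}{g^{0\beta}\zeta_\beta}-2\im A_\alpha\frac{dx^\alpha}{dt},
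\qquad
G(t,s)=\frac{\sigma(t)}{\sigma(s)}\exp\Big(-\int_s^t\ed\,dt'\Big).
\end{equation}
The gain is the factor by which the energy of a high frequency wave packet changes between the times $s$ and $t$ (Lemma \ref{beam}). It accounts for the change in frequency as well as for absorption.

\begin{definition}
The operator $P$ satisfies the \emph{ray condition} if for every $R$ there is a $C_R$ such that
\[
\int_s^\infty \mathbf 1_{B_R}(x(t))\,G(t,s)\,dt\le C_R\qquad\text{for every ray and every }s\in\R.
\]
\end{definition}

\subsection{Local Energy Spaces and Estimates}
For a time interval $I$, we use the standard norms
\begin{gather*}
\norm{u}_{LE[I]}=\sup_{j}\norm{\ip{x}^{-1/2}u}_{L^2(I\times\cA_j)},\qquad
\norm{f}_{LE^*[I]}=\sum_j\norm{\ip{x}^{1/2}f}_{L^2(I\times\cA_j)},\\
\norm{u}_{LE^1[I]}=\norm{\partial u}_{LE[I]}+\norm{\ip{x}^{-1}u}_{LE[I]},
\end{gather*}
and we abbreviate
\[
\norm{u}_{X[I]}=\norm{u}_{LE^1[I]}+\norm{\partial u}_{L^\infty L^2[I]},\qquad Y[I]=LE^*[I]+L^1L^2[I].
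\]
A norm without a subscript is that of $L^2(\R^3)$. We write $u[t]=(u(t),\partial_tu(t))$. All estimates concern functions with $u[\cdot]\in C(I;\dot H^1\times L^2)$ and $Pu\in L^1L^2[I]$, where $I$ is compact.

\begin{definition}
\emph{Local energy decay} holds for $P$, with constant $K$, if for all $I=[s,T]$,
\begin{equation}\label{LED}
\norm{u}_{X[I]}\le K\big(\norm{\partial u(s)}+\norm{Pu}_{Y[I]}\big).
\end{equation}
\end{definition}

To describe the spectral obstructions to \eqref{LED}, set
\[
\cL_\pm=\partial_t\pm\big(\partial_r+r^{-1}\big).
\]

\begin{definition}
Let the coefficients of $P$ have period $T_0$ in $t$. A \emph{mode} is a non-zero $u\in H^1_{\mathrm{loc}}(\R^4)$ such that $Pu=0$ and $u(t+T_0)=zu(t)$ for some $z\in\mathbb C$. It is \emph{growing} if $|z|>1$ and $u\in H^1([0,T_0]\times\R^3)$. It is \emph{resonant} if $|z|=1$, $u\in LE^1[0,T_0]$, and $u$ is outgoing:
\begin{equation}\label{out}
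\lim_{\rho\to\infty}\frac1\rho\int_0^{T_0}\!\!\int_{B_\rho}|\cL_+u|^2\,dxdt=0.
\end{equation}
\end{definition}

When $P$ is stationary, let $P_\omega$ be obtained by replacing $D_t$ with $\omega$, and consider solutions $u\not\equiv0$ of $P_\omega u=0$. Such a $u$ is a \emph{negative eigenfunction} if $\im\omega<0$ and $u\in H^1$. A real $\omega\neq0$ is a \emph{resonance} if there is such a $u$ with $e^{i\omega t}u\in LE^1[0,1]$ and $2^{-j/2}\norm{(\partial_r+i\omega)u}_{L^2(\cA_j)}\to0$. Zero is a resonance if there is such a $u$ in $\dot H^1$ with $\omega=0$. The spectral hypotheses of \cite{Kof23b} exclude all three.

\subsection{Past Results}
Without damping, trapping rules out \eqref{LED}; see Ralston \cite{Ral69} and Sbierski \cite{Sbi15}. For stationary non-trapping operators with $\partial_t$ time-like, Metcalfe, Sterbenz, and Tataru \cite{MST20} characterized local energy decay by the absence of negative eigenfunctions and real resonances. They also treated slowly varying, almost symmetric operators.

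A non-negative damping can compensate for trapping under the geometric control condition of Rauch and Taylor \cite{RT74}, which here asks that every trapped ray meet $\{a>0\}$. This was proved by Bouclet and Royer \cite{BR14} for product metrics and by Kofroth \cite{Kof23a} for stationary ones. The extension to potentials reads as follows.

\begin{Th}[\cite{Kof23b}]\label{kof}
Assume that $P$ is stationary and asymptotically flat in the sense of \cite{Kof23b}, with $\partial_t$ uniformly time-like and uniformly space-like time slices. Assume geometric control, and that $a\geq0$ and $\ed\ge2\varepsilon a$ over a sufficiently large ball for some $\varepsilon>0$. If $\norm{u}_{\dot H^1}\lesssim\norm{P_0u}_{\dot H^{-1}}$, and there are neither negative eigenfunctions nor real resonances, then \eqref{LED} holds.
\end{Th}

The inequality $\ed\geq 2\varepsilon a$ is the weakly $\varepsilon$-damping dominant condition. It is printed in \cite{Kof23b} with $\im A$ where the expansion \eqref{P} produces $2\im A$, and we read it with the latter factor.

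Two later papers allow time dependence, both with $a\ge0$, no potentials, and $\partial_t$ time-like. Kleinhenz and McNulty \cite{KM25} proved \eqref{LED} for a stationary metric and a time-dependent damping satisfying a uniform geometric control condition. Arsenault and Tohaneanu \cite{AT26} considered time-dependent metrics under a similar condition. They state a high frequency estimate with the final energy on the right side, and obtain \eqref{LED} when the metric varies slowly. They ask how far slow variation can be weakened, and whether it can be dropped.

Averages of the damping along rays go back to Lebeau \cite{Leb96}. Royer \cite{Roy11} showed that a positive average on trapped trajectories suffices for high frequency resolvent bounds for the semiclassical Helmholtz equation with a sign-changing absorption index. Condition \eqref{average} below is the analogue of his. For compactly supported, non-trapping, time-periodic perturbations, local decay has been studied through Floquet theory; see Kian \cite{Kia11} and the references there. Periodic metrics and potentials can both produce exponential growth \cite{CR08,CPR09}.

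\subsection{Statement of Present Results}
We begin with the high frequency estimate, for which the time dependence is unrestricted.

\begin{Th}\label{HF thm}
For an asymptotically flat operator $P$, the following are equivalent.
\begin{enumerate}
\item The ray condition holds.
\item There is an $R$ such that, uniformly in $I=[s,T]$,
\begin{equation}\label{HF}
\norm{u}_{X[I]}\lesssim\norm{\partial u(s)}+\norm{u}_{L^2(I\times B_R)}+\norm{Pu}_{Y[I]}.
\end{equation}
\item Estimate \eqref{HF} holds with $\norm{\ip{x}^{-2}u}_{LE[I]}$ in place of $\norm{u}_{L^2(I\times B_R)}$.
\end{enumerate}
\end{Th}

This contains the high frequency theorems of \cite{Kof23a,Kof23b,KM25}, as Remark \ref{compare} explains. The next result says that local energy decay can be verified one time window at a time. Two operators are \emph{$\delta$-close at time $s$} if their coefficients differ by at most $\delta$ on $[s,s+\delta^{-1}]\times B_{1/\delta}$.

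\begin{Th}\label{stab thm}
For every class $\cP$ and every $K$, there are $\delta>0$ and $K'$ with the following property. Let $P\in\cP$, and suppose that for each $s\in\R$, some $P^s\in\cP$ satisfying local energy decay with constant $K$ is $\delta$-close to $P$ at time $s$. Then $P$ satisfies local energy decay with constant $K'$.
\end{Th}

Our main theorem is the following.

\begin{Th}\label{main}
An asymptotically flat operator with time-periodic coefficients satisfies local energy decay if and only if it satisfies the ray condition and has no growing or resonant modes.
\end{Th}

In the stationary case it takes the form below, which is to be compared with Theorem \ref{kof}.

\begin{Th}\label{stat thm}
A stationary, asymptotically flat operator satisfies local energy decay if and only if
\begin{enumerate}
\item along every trapped ray, $G(t,0)<1$ for some $t>0$, and
\item it has no negative eigenfunctions and no real resonances, zero included.
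\end{enumerate}
If $\partial_t$ is uniformly time-like, then (1) is equivalent to the following condition:
\begin{equation}\label{average}
\text{along every trapped ray, }\int_0^t\ed\,dt'>0\text{ for some }t>0.
\end{equation}
\end{Th}

No pointwise inequality is imposed on $a$ or $\im A$, and \eqref{average} does not see their values off the trapped set. For example, if $g$ is a product metric and $A_0=0$, then the requirement on the two rays over a closed geodesic is $\oint\re a\,dt>2\left|\oint\im A_j\,dx^j\right|$.

Combining Theorems \ref{stab thm} and \ref{main} lets the operator drift through a compact family.

\begin{Cor}\label{slow}
Let $\cK$ be a closed subset of a class $\cP$ whose members have a common period, satisfy the ray condition, and have no growing or resonant modes. There is a $\delta>0$ such that local energy decay holds for every $P\in\cP$ which at each time is $\delta$-close to a member of $\cK$. In particular, it holds if $|\partial_t(g,b,W)|\le\delta^2$ and every operator obtained by freezing the coefficients of $P$ in time lies in $\cK$.
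\end{Cor}

\begin{remark}
Theorem \ref{main} settles the question of \cite{AT26} for periodic metrics. Example \ref{ex1} shows that slow variation cannot simply be dropped. Example \ref{ex2} shows that local energy decay does occur for rapidly varying metrics and in the presence of ergoregions. We do not give a spectral characterization for general time dependence. In particular, we do not reprove the low and medium frequency part of \cite{KM25}.
\end{remark}

The argument is organized as follows.
\begin{enumerate}
\item Section \ref{loc sec} cuts a solution into pieces of width $L$ in the retarded time $t-r$. The resulting errors involve only $\cL_+u$ and decaying coefficients, and they are small for large $L$. This reduction is the main new tool.
\item Section \ref{HF sec} estimates each piece by geometric optics on a bounded time interval, which proves Theorem \ref{HF thm} without a global escape function. Section \ref{ray sec} relates the ray condition to geometric control, and Section \ref{stab sec} proves Theorem \ref{stab thm}.
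\item Section \ref{floq sec} removes the error term from \eqref{HF} for periodic operators and gives the examples. The passage from a high frequency estimate to a spectral criterion follows the plan of \cite{MST20}. We carry it out by the classical compactness proof of limiting absorption, which needs neither Carleman estimates nor ellipticity of $P_0$.
\end{enumerate}

\section{Finite-Time Reduction and High Frequency Analysis}
Fix a class $\cP$. In this section, constants depend only on $\cP$ unless indicated otherwise, and $C_L$ may also depend on $L$. Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on $B_1$ and supported in $B_2$. Put $\chi_{<R}=\chi(\cdot/R)$ and $\chi_{>R}=1-\chi_{<R}$.

Dividing $P$ by $n=-g^{00}$ replaces $\sigma$ by $\sigma/n$ and $\ed$ by $\ed+\frac{d}{dt}\log n$, so it changes $G$ by a factor bounded above and below. It maps $\cP$ continuously into another class, commutes with time translations, and preserves modes and, up to constants, all of our estimates. We therefore assume from now on that $g^{00}=-1$.

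We use the standard theory of the Cauchy problem and of pseudodifferential operators \cite[Chapters 18 and 23]{Hor85}. Propagation speed is finite. On intervals of length at most $L$, the problem is well posed with bounds $C_L$ in
\[
\cE=H^1\times L^2,\qquad \cE^{-1}=L^2\times H^{-1},
\]
and also in $\dot H^1\times L^2$ by Hardy's inequality. By approximating the data and the forcing, we may assume when integrating by parts that $u$ is smooth with compact spatial support. For $u$ defined on $I=[s,T]$, we write
\[
\cD=\norm{\partial u(s)}+\norm{Pu}_{Y[I]}.
\]

\subsection{Localization in Retarded Time}\label{loc sec}
Let $\ang$ be the angular part of the gradient, and for $\rho\ge1$ define
\[
\kappa(\rho)=\sum_jc_j\min(1,2^j/\rho).
\]
By dominated convergence, $\kappa(\rho)\to0$ as $\rho\to\infty$. The multiplier in the first lemma combines the weight of \cite{MS06} with the null directions of \cite{DR09}; see also \cite{MS22}. The feature we need is that its error is small for large $\rho$ even when $P$ is far from $\Box=\partial_t^2-\Delta$.

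\begin{Lemma}\label{rad}
Let $I=[s,T]$, $t_+=s$, $t_-=T$, and $\rho\geq1$. With absolute implicit constants,
\begin{equation}\label{rad est}
\frac1\rho\int_I\int_{B_\rho}|\cL_\pm u|^2+|\ang u|^2\,dxdt\lesssim\norm{\partial u(t_\pm)}^2+\norm{Pu}_Y\norm{u}_X+\operatorname{Err}_\rho,
\end{equation}
where
\[
\operatorname{Err}_\rho=\kappa(\rho)\norm{\partial u}_{L^\infty L^2}^2+\int_I\int\frac{c(x)}{r+\rho}\Big(|\partial u|^2+\frac{|u|^2}{\ip{x}^2}\Big)dxdt\lesssim\kappa(\rho)\norm{u}_X^2.
\]
\end{Lemma}

\begin{proof}
Let $f=r/(r+\rho)$ and $M=f\cL_\pm$. We have $r\cL_\pm u=(\partial_t\pm\partial_r)(ru)$ and $r\Box u=(\partial_t\mp\partial_r)(r\cL_\pm u)-r^{-1}\Delta_{S^2}u$. Integration by parts in polar coordinates gives
\begin{equation}\label{flat}
2\re\int\Box u\,\overline{Mu}\,dx=\frac{d}{dt}\int f\big(|\cL_\pm u|^2+|\ang u|^2\big)dx\pm\int f'|\cL_\pm u|^2+\Big(\frac{2f}r-f'\Big)|\ang u|^2dx.
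\end{equation}
Here $2f/r-f'\ge f'\ge0$, and $f'\ge1/(4\rho)$ on $B_\rho$.

Next let $h=g-m$, and write $M=M^\gamma\partial_\gamma+\mu$. Then
\[
|M^\gamma|\le f,\qquad |\partial M^\gamma|+|\mu|\lesssim(r+\rho)^{-1},\qquad|\partial\mu|\lesssim(r+\rho)^{-2}.
\]
With $J^\alpha=M^\alpha h^{\beta\gamma}\partial_\beta u\overline{\partial_\gamma u}-2\re (h^{\alpha\beta}\partial_\beta u\,\overline{Mu})$, we have
\begin{multline}\label{pert}
-2\re\big(\partial_\alpha(h^{\alpha\beta}\partial_\beta u)\overline{Mu}\big)\\=\partial_\alpha J^\alpha+2\re\Big(h^{\alpha\beta}\partial_\beta u\,\overline{\big(\partial_\alpha M^\gamma\partial_\gamma u+\partial_\alpha(\mu u)\big)}\Big)-\partial_\gamma(M^\gamma h^{\alpha\beta})\partial_\alpha u\overline{\partial_\beta u}.
\end{multline}
The last two terms, and also $(b^\alpha\partial_\alpha u+Wu)\overline{Mu}$, are bounded by a multiple of the integrand in $\operatorname{Err}_\rho$. By Hardy's inequality, $\int|J^0|dx\lesssim\kappa(\rho)\norm{\partial u(t)}^2$. Finally, $|Mu|\lesssim|\partial u|+\ip{x}^{-1}|u|$, so $\iint|Pu||Mu|\lesssim\norm{Pu}_Y\norm{u}_X$.

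Integrate \eqref{flat} over $I$ and discard the boundary term at $t_\mp$, which has a favorable sign. This gives \eqref{rad est}. The bound on $\operatorname{Err}_\rho$ follows by summing over the $\cA_j$.
\end{proof}

The one-dimensional Hardy inequality for $ru$ on $(0,\rho)$ shows that
\begin{equation}\label{hardy}
\int_{B_\rho}|\partial u|^2+r^{-2}|u|^2\,dx\lesssim\int_{B_\rho}|\cL_+u|^2+|\cL_-u|^2+|\ang u|^2\,dx.
\end{equation}
Also, the flat energy identity and \eqref{pert} with $M=\partial_t$ give
\[
\norm{\partial u}_{L^\infty L^2}^2\lesssim\cD\norm{u}_X+\Big(\sum_jc_j\Big)\norm{u}_X^2.
\]
By \eqref{rad est} and \eqref{hardy}, $\norm{u}_X^2$ obeys the same bound. We thus recover the known fact (cf.\ \cite{MS06,MT12}) that local energy decay holds when $\sum c_j$ is below an absolute constant.

Let $\widetilde P$ have the coefficients $\big(m+\chi_{>R_0/2}(g-m),\,\chi_{>R_0/2}b,\,\chi_{>R_0/2}W\big)$, so that $\widetilde P=P$ for $r\ge R_0$. We fix $R_0\geq 2$, depending only on $\cP$, so large that $\widetilde P$ satisfies local energy decay. Hamilton's equations give $|\dot x|=1+O(c(x))$ and $|\ddot x|\lesssim c(x)/\ip{x}$ along rays. Hence we may also require that
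\begin{equation}\label{convex}
\frac{d^2}{dt^2}|x(t)|^2\ge1\quad\text{whenever }|x(t)|\ge R_0.
\end{equation}
Set $N_I(u)=\norm{u}_{H^1(I\times B_{2R_0})}$.

\begin{Lemma}\label{ext}
We have $\norm{u}_{X[I]}\lesssim\cD+N_I(u)$.
\end{Lemma}

\begin{proof}
Since $\widetilde P(\chi_{>R_0}u)=\chi_{>R_0}Pu+[P,\chi_{>R_0}]u$, local energy decay for $\widetilde P$ bounds $\chi_{>R_0}u$. The function $w=\chi_{<R_0}u$ satisfies $\norm{w}_{LE^1}\lesssim N_I(u)$. For $t',t\in I$ with $0\le t-t'\le1$, the energy inequality gives $\norm{\partial w(t)}\lesssim\norm{\partial w(t')}+\cD+N_I(u)$. Take $t'=s$ if $t\le s+1$, and otherwise average over $t'\in[t-1,t]$.
\end{proof}

For a function $\phi=\phi(t-r)$, one computes that $[\Box,\phi]u=2\phi'\cL_+u$. Since $|\partial^2\phi|\lesssim|\phi''|+|\phi'|/r$, it follows that
\begin{equation}\label{comm}
|[P,\phi]u|\lesssim|\phi'||\cL_+u|+c(x)\big(|\phi'|+r|\phi''|\big)\big(|\partial u|+r^{-1}|u|\big).
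\end{equation}
The singularity at $r=0$ is harmless by Hardy's inequality.

Choose $\theta\in C_c^\infty((0,2))$ with $\sum_{k\in\Z}\theta(\cdot-k)=1$. For $L\ge6R_0$, define
\[
\theta_k=\theta\Big(\frac{3(t-r)}L-k\Big),\qquad u_k=\theta_ku,\qquad I_k=I\cap\Big[\frac{kL}3,\frac{kL}3+L\Big].
\]
When $I_k\neq\emptyset$, let $s_k=\min I_k$ and $d_k=\norm{u_k[s_k]}_{\cE}+\norm{Pu_k}_{L^1L^2[I_k]}$. Put $\tilde\kappa(L)=\kappa(L)+L^{-1}$.

\begin{Lemma}\label{loc}
For $t\in I_k$, the function $u_k(t)$ is supported in $B_L$. Moreover, uniformly in $L$,
\begin{equation}\label{loc est}
\norm{u}_{X[I]}^2\lesssim\cD^2+\sum_kN_{I_k}(u_k)^2,\qquad\quad
\sum_kd_k^2\lesssim L^2\cD^2+\tilde\kappa(L)\norm{u}_{X[I]}^2.
\end{equation}
\end{Lemma}

\begin{proof}
On the support of $\theta_k$ we have $kL/3<t-r<(k+2)L/3$, which gives the support statement. On $I\times B_{2R_0}$, the function $u_k$ vanishes unless $t\in I_k$, and at most two terms of $u=\sum u_k$ are non-zero at any point. The first bound now follows from Lemma \ref{ext}.

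For the second, note that each time lies in at most four of the $I_k$. We have $u_k[s_k]=0$ unless $s\in I_k$, and in that case $\norm{u_k[s]}_\cE\lesssim L\cD$ by Hardy's inequality. As $LE^*\subset L^2L^2$, we also have $\sum_k\norm{Pu}_{L^1L^2[I_k]}^2\lesssim L\cD^2$. Finally, Cauchy--Schwarz in time, \eqref{comm}, and Lemma \ref{rad} yield
\begin{align*}
\sum_k\norm{[P,\theta_k]u}_{L^1L^2[I_k]}^2&\lesssim\frac1L\int_I\int_{B_L}|\cL_+u|^2+c(x)^2\big(|\partial u|^2+r^{-2}|u|^2\big)\,dxdt\\
&\lesssim\cD\norm{u}_X+\kappa(L)\norm{u}_X^2\le L\cD^2+\tilde\kappa(L)\norm{u}_X^2.\qedhere
\end{align*}
\end{proof}

The first consequence is a finite-time criterion. It is in the spirit of Morawetz's use of Huygens' principle in \cite{Mor66}, with Lemma \ref{rad} taking the place of that principle. Let $K_L(P)$ be the least constant such that
\[
N_{[s,s+L]}(u)\le K_L(P)\norm{u[s]}_\cE
\]
for all $s\in\R$ and all solutions of $Pu=0$ with $u[s]$ supported in $\overline{B_L}$.

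\begin{prop}\label{finite}
There is a $c_*>0$ such that if $K_L(P)^2\tilde\kappa(L)\le c_*$ for one $L\ge6R_0$, then $P$ satisfies local energy decay with a constant $\lesssim1+LK_L(P)$. In particular, local energy decay holds if $\sup_LK_L(P)<\infty$.
\end{prop}

\begin{proof}
Duhamel's formula gives $N_{I_k}(u_k)\le K_L(P)d_k$. Insert this into \eqref{loc est} and absorb the term $K_L(P)^2\tilde\kappa(L)\norm{u}_X^2$.
\end{proof}

\subsection{High Frequency Analysis}\label{HF sec}
Let $\beta=g^{0j}\xi_j$ and $\sigma=(\beta^2+g^{jk}\xi_j\xi_k)^{1/2}$, which agrees with the earlier $\sigma$ on rays. Then $p=-(\tau-\tau_+)(\tau-\tau_-)$ with $\tau_\pm=\beta\pm\sigma$. The rays in $\{\tau=\tau_\pm\}$ are the integral curves of
\[
H_\pm=\partial_t-\partial_\xi\tau_\pm\cdot\partial_x+\partial_x\tau_\pm\cdot\partial_\xi.
\]
Define
\[
\ell=b^0\beta+b^j\xi_j,\qquad\nu_\pm=b^0\pm\frac\ell\sigma-\frac{H_\pm\sigma}{\sigma}.
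\]
On these rays $\ed=\re(b^0\pm\ell/\sigma)$. Therefore
\begin{equation}\label{nu}
G(t,s)=\exp\Big(-\int_s^t\re\nu_\pm\,dt'\Big),\qquad|\nu_\pm|\lesssim c(x)/\ip{x}.
\end{equation}

We denote by $\Psi^k$ the pseudodifferential operators of order $k$ in $x$ alone, with $t$ as a parameter and with symbol bounds uniform in $(t,x)$. If $q$ is homogeneous in $\xi$, then $q^\w$ is the Weyl quantization of $\chi_{>1}(\xi)q$. Put
\[
Z=D_t-\tfrac12(g^{0j}D_j+D_jg^{0j}),\qquad\Lambda=\sigma^\w,\qquad S_\pm=-\tfrac i2\nu_\pm^\w,\qquad R_\pm=-ib^0-S_\pm,
\]
and introduce the half-waves
\[
v_\pm=(Z\pm\Lambda+R_\pm)u.
\]
Since $\Lambda$ is elliptic, for $\psi=1$ or $\psi=\chi_{<R}$ with $R\geq 1$ we have
\begin{equation}\label{equiv}
\norm{\psi v_+}+\norm{\psi v_-}+\norm{u}\approx\norm{\psi\partial u}+\norm{u}.
\end{equation}

\begin{Lemma}\label{egorov}
Let $Q(t)\in\Psi^0$ be self-adjoint with homogeneous principal symbol $q$, and let $\partial_tQ\in\Psi^0$ have principal symbol $\partial_tq$. Then
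\[
\frac d{dt}\ip{Qv_\pm,v_\pm}=\ip{(H_\pm q-q\re\nu_\pm)^\w v_\pm,v_\pm}+2\im\ip{Pu,Qv_\pm}+O\big(\norm{u[t]}_\cE\norm{u[t]}_{\cE^{-1}}\big),
\]
with a constant that depends on the symbol bounds for $Q$ and $\partial_tQ$.
\end{Lemma}

\begin{proof}
Modulo $\Psi^0$, the Weyl calculus gives
\[
P\equiv-Z^2+\Lambda^2+ib^0Z+i\ell^\w,\qquad[Z,\Lambda]\equiv-i(H_\pm\sigma)^\w,\qquad[Z,R_\pm]\equiv0.
\]
We have $R_\pm+S_\pm=-ib^0$, and $\pm(S_\pm-R_\pm)\Lambda$ has principal symbol $-i\ell\pm iH_\pm\sigma$. Hence
\[
(Z\mp\Lambda+S_\pm)(Z\pm\Lambda+R_\pm)\equiv Z^2-\Lambda^2\pm[Z,\Lambda]+(R_\pm+S_\pm)Z\pm(S_\pm-R_\pm)\Lambda\equiv-P.
\]
The operator $T_\pm=D_t-Z\pm\Lambda\in\Psi^1$ is symmetric with principal symbol $\tau_\pm$, and we have shown that
\[
\partial_tv_\pm=iT_\pm v_\pm-\tfrac12\nu_\pm^\w v_\pm-iPu+E_\pm u,\qquad E_\pm\in\Psi^0.
\]
The principal symbol of $\partial_tQ+i[Q,T_\pm]$ is $H_\pm q$. The identity follows, with remainders of size $\norm{v_\pm}(\norm{v_\pm}_{H^{-1}}+\norm{u})$.
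\end{proof}

For $J=[s,s']$, let
\[
\Gamma_J(P)=1+\sup\int_t^{s'}\chi_{<2R_0}(x(t'))^2\,G(t',t)\,dt',
\]
where the supremum is over all rays and all $t\in J$. In the next estimate, it is essential that the first constant does not depend on $L$.

\begin{Lemma}\label{finite HF}
Let $|J|\le L$ and $d=\norm{u[s]}_\cE+\norm{Pu}_{L^1L^2[J]}$. Then
\[
N_J(u)^2\le C\,\Gamma_J(P)\,d^2+C_L\norm{u}_{L^2L^2[J]}^2.
\]
\end{Lemma}

\begin{proof}
Write $\Gamma=\Gamma_J(P)$ and $\psi=\chi_{<2R_0}$. Fix a sign and omit it from the notation, and let $C_0$ bound $|\nu|$. Using the ray through $(t,x,\xi)$, define
\[
q(t,x,\xi)=\int_t^{s'}\psi(x(t'))^2G(t',t)\,dt'+e^{-C_0L}G(s',t).
\]
Then $e^{-2C_0L}\le q\le\Gamma$, and $Hq-q\re\nu=-\psi^2$ by \eqref{nu}. The function $q$ is homogeneous of degree zero. By Gronwall's inequality, each of its derivatives is bounded on $|\xi|=1$ in terms of $L$.

The sharp G\aa rding inequality gives $\norm{(\sqrt q)^\w w}^2\le\Gamma\norm{w}^2+C_L\norm{w}\norm{w}_{H^{-1}}$. Thus $F=(\sqrt q)^\w\chi_{>\lambda}(D_x)$ satisfies $\norm{F}_{L^2\to L^2}^2\le2\Gamma$ once $\lambda=\lambda(L)$ is large. Apply Lemma \ref{egorov} with $Q=F^*F$, and use $\sup_J\norm{u[t]}_\cE\le C_Ld$. For $t\in J$ we obtain
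\[
\norm{Fv(t)}^2+\int_s^t\norm{\psi v}^2dt'\le C\Gamma d^2+C\Gamma^{1/2}d\,\sup_J\norm{Fv}+C_Ld\norm{u[\cdot]}_{L^2(J;\cE^{-1})}.
\]
Take the supremum in $t$, absorb $\sup_J\norm{Fv}$, and add the estimates for the two signs. By \eqref{equiv},
\begin{equation}\label{almost}
N_J(u)^2\le C\Gamma d^2+C_L\big(\norm{u}_{L^2L^2}^2+\norm{\partial_tu}_{L^2H^{-1}}^2\big).
\end{equation}

We claim that for every $\delta>0$,
\begin{equation}\label{interp}
\norm{\partial_tu}_{L^2H^{-1}}^2\le C_L\big(\delta d^2+\delta^{-1/2}d\norm{u}_{L^2L^2}\big).
\end{equation}
This is clear if $|J|\le\delta$. In general, the equation gives $\norm{\partial_t^2u}_{L^1H^{-1}}\le C_Ld$, so an integration by parts in time bounds the left side by $C_Ld\norm{u}_{L^\infty L^2}$. If $|J|>\delta$, then $\norm{u}_{L^\infty L^2}\le\delta\norm{\partial_tu}_{L^\infty L^2}+\delta^{-1/2}\norm{u}_{L^2L^2}$, and \eqref{interp} follows. To finish, insert \eqref{interp} into \eqref{almost} with $\delta=\delta(L)$ small and apply Young's inequality.
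\end{proof}

For the converse, we use a version of the Gaussian beam argument of \cite{Ral69,Sbi15} that includes the first-order terms.

\begin{Lemma}\label{beam}
Given a ray and a time $s$, there are solutions of $Pu_n=0$ such that $\norm{u_n(t)}\to0$ locally uniformly in $t$, and
\[
\psi(x(t))^2G(t,s)\lesssim\liminf_n\norm{\psi\partial u_n(t)}^2\le\limsup_n\norm{\psi\partial u_n(t)}^2\lesssim\psi(x(t))^2G(t,s)
\]
for all $t\ge s$ and all $\psi$ as in \eqref{equiv}.
\end{Lemma}

\begin{proof}
Let the ray lie in $\{\tau=\tau_\pm\}$, and let $x_0,\tau_0,\xi_0,\sigma_0$ be its values at time $s$. Take $\varphi\in C_c^\infty$ with $\norm{\varphi}=1$, and set
\[
\varphi_n=n^{3/4}\varphi\big(\sqrt n(x-x_0)\big)e^{inx\cdot\xi_0},\qquad u_n[s]=\frac{1}{2n\sigma_0}(\varphi_n,\,in\tau_0\varphi_n).
\]
If $q$ is a homogeneous symbol of degree $k$, then $n^{-k}q^\w\varphi_n-q(x_0,\xi_0)\varphi_n\to0$ in $L^2$. So the half-waves of $u_n$ satisfy $v_\pm(s)=\pm\varphi_n+o(1)$ and $v_\mp(s)=o(1)$ in $L^2$. The data are bounded in $\cE$ and tend to zero in $\cE^{-1}$, and the same is then true of $u_n[t]$, locally uniformly in $t$.

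Fix $t$ and let $q(t',\cdot)=\psi(x(t))^2G(t,t')$, computed along the rays of either family. This symbol solves $Hq-q\re\nu=0$. Integrating Lemma \ref{egorov} over $[s,t]$ with $Q=q^\w$ gives $\norm{\psi v_\pm(t)}^2\to\psi(x(t))^2G(t,s)$ and $\norm{\psi v_\mp(t)}\to0$. Now apply \eqref{equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HF thm}]
Assume (1), so that $\Gamma=\sup_J\Gamma_J(P)<\infty$. Apply Lemma \ref{finite HF} to each $u_k$ on $I_k$. By Lemma \ref{loc},
\[
\norm{u}_X^2\le C\Gamma L^2\cD^2+C\Gamma\tilde\kappa(L)\norm{u}_X^2+C_L\norm{u}_{L^2(I\times B_L)}^2.
\]
Choosing $L$ with $C\Gamma\tilde\kappa(L)\le1/2$ proves (2), and (2) clearly implies (3).

Assume (3) with constant $K$, and apply it to the solutions in Lemma \ref{beam}. The error term tends to zero, so Fatou's lemma gives, for $R\geq1$,
\begin{equation}\label{nec}
\int_s^T\chi_{<R}(x(t))^2G(t,s)\,dt\lesssim\liminf_n\int_s^T\norm{\chi_{<R}\partial u_n}^2dt\lesssim RK^2.
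\end{equation}
Letting $T\to\infty$ proves (1).
\end{proof}

\subsection{The Ray Condition and Geometric Control}\label{ray sec}
Part (1) below is a scalar instance of Datko's principle \cite{Dat72}. The compactness argument for the other parts is essentially that of \cite[Section 2]{Roy11}.

\begin{prop}\label{dyn}
Let $P$ be asymptotically flat.
\begin{enumerate}
\item The ray condition holds if and only if there are $C,\gamma>0$ such that
\begin{equation}\label{exp}
G(t,s)\le Ce^{-\gamma(t-s)}\quad\text{whenever the ray stays in }\overline{B_{R_0}}\text{ during }[s,t].
\end{equation}
\item If $P$ is periodic, it holds if and only if for every trapped ray and every $s$, there is a $t>s$ with $G(t,s)<1$.
\item If $P$ is stationary and $\partial_t$ is uniformly time-like, it holds if and only if \eqref{average} does.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{convex}, trapped rays lie in $\overline{B_{R_0}}$, and $\{t:|x(t)|\le\rho\}$ is an interval for each $\rho\ge R_0$. Hence $\{t:R_0<|x(t)|\le\rho\}$ consists of at most two intervals, and each has length $O(\rho)$, again by \eqref{convex}. It follows from \eqref{nu} that $\int_{\{|x(t)|>R_0\}}|\nu_\pm|\,dt\lesssim\sum c_j$. These facts show that \eqref{exp} implies the ray condition.

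Conversely, assume the ray condition and set $F(t)=\int_t^\infty\mathbf 1_{B_{2R_0}}(x(t'))G(t',s)\,dt'$. Since $G(t',s)=G(t',t)G(t,s)$, we have $F(t)\le C_{2R_0}G(t,s)$. While $|x(t)|\le R_0$, we also have $F(t)\gtrsim G(t,s)$, because $\dot x$ and $\nu_\pm$ are bounded. At such times $F'(t)=-G(t,s)\le-F(t)/C_{2R_0}$. This gives \eqref{exp} and proves (1).

The condition in (2) is necessary by \eqref{exp}. For sufficiency, regard the rays as a flow on the set of points $(t\bmod T_0,x,\zeta/|\zeta|)$ with $p=0$. The trapped rays form a compact set $\Omega$. By compactness, there are an open neighborhood $\mathcal N$ of $\Omega$ and constants $\vartheta<1$ and $0<t_1<t_2$ such that, starting from any point of $\mathcal N$, the gain is at most $\vartheta$ after some time in $[t_1,t_2]$.

There is also a $t_3$ such that any ray staying in $\overline{B_{R_0}}$ during $[t-t_3,t+t_3]$ is in $\mathcal N$ at time $t$. Otherwise, a limit of counterexamples would be a trapped point outside $\mathcal N$. A segment as in \eqref{exp} can therefore be cut into pieces of length in $[t_1,t_2]$ and gain at most $\vartheta$, together with end pieces of bounded length. This proves \eqref{exp}.

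In case (3), $\tau$ is conserved and $|\tau|\approx\sigma$, so $G(t,s)\approx\exp(-\int_s^t\ed)$. The proof of (2) applies with this exponential in place of $G$.
\end{proof}

\begin{remark}\label{compare}
The hypotheses of Theorem \ref{kof} imply \eqref{average}. Indeed, the forward limit set of a trapped ray consists of trapped rays, so it meets $\{a>0\}$. The original ray then meets $\{a>0\}$ at a positive time, and $\ed\ge2\varepsilon a\ge0$ along it.

In the setting of \cite{KM25}, we have $\ed\approx a\geq0$ and $G\approx\exp(-\int\ed)$. The control condition there amounts to \eqref{exp} for trapped rays. By uniform continuity of $a$, a lower bound for $\int\ed$ over windows of fixed length extends to a neighborhood of the trapped set, and the argument above gives \eqref{exp} in full. Their condition is thus equivalent to the ray condition, and in particular it is necessary.
\end{remark}

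\subsection{Stability of Local Energy Decay}\label{stab sec}
A perturbation of the metric costs a derivative, so it cannot be treated as a forcing term in \eqref{LED}. Proposition \ref{finite} lets us argue by compactness instead.

\begin{proof}[Proof of Theorem \ref{stab thm}]
We may assume $K\ge1$. We claim that there is a $C_1$, depending only on $\cP$, such that for each $L$ the hypothesis with $\delta$ small enough implies $K_L(P)\le C_1K$. The theorem then follows from Proposition \ref{finite}, upon choosing first $L\geq 6R_0$ with $(C_1K)^2\tilde\kappa(L)\le c_*$, and then $\delta$.

Suppose that the claim fails for given $C_1$ and $L$, and let $J=[0,L]$. After translating in time and passing to a subsequence, we find $P_n,P_n'\in\cP$ with a common limit $P_\infty$, where each $P_n'$ satisfies \eqref{LED} with constant $K$. We also find solutions of $P_nu_n=0$ with
\[
\norm{u_n[0]}_\cE=1,\qquad\operatorname{supp}u_n[0]\subset\overline{B_L},\qquad u_n[0]\rightharpoonup\mathbf u,\qquad N_J(u_n)>C_1K.
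\]
Let $w_n$ and $w_n'$ solve $P_nw_n=0$ and $P_n'w_n'=0$ with data $\mathbf u$. Both converge in $C(J;\cE)$ to the solution for $P_\infty$. This follows from the energy inequality for data in $C_c^\infty$, and by density in general. Hence $\limsup N_J(w_n)=\limsup N_J(w_n')\lesssim K$.

The data of $u_n-w_n$ have norm at most $2$ in $\cE$, and they tend to zero in $\cE^{-1}$ by Rellich's theorem. So $u_n-w_n\to0$ in $L^2L^2[J]$. The function $\Gamma_J$ is continuous on $\cP$, since only rays in a fixed ball contribute to it, and $\Gamma_J(P_n')\lesssim K^2$ by \eqref{nec}. Lemma \ref{finite HF} now gives $\limsup N_J(u_n-w_n)\lesssim K$. Thus $C_1\lesssim1$ with a constant depending only on $\cP$, which proves the claim.
\end{proof}

\section{Floquet Theory and Local Energy Decay}\label{floq sec}
\subsection{Periodic Operators}
Constants may now depend on $P$. After a dilation of space-time, we may assume that the period is $1$. Let $J=[-1,0]$.

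For $|z|>1$, a \emph{$z$-function} is a $u$ with $u[\cdot]\in C(\R;\cE)$, $Pu\in L^1_{\mathrm{loc}}L^2$, and $u(t+1)=zu(t)$. The continuity is automatic if $u\in H^1$ and $Pu\in L^2$ on bounded time slabs, as one sees by cutting off in $t$ and using uniqueness for the Cauchy problem. For a $z$-function, put
\[
\mu=(1-|z|^{-2})^{1/2},\quad\tn{u}=\norm{u}_{LE^1[J]}+\mu\norm{\partial u}_{L^\infty L^2[J]},\quad\mathcal F(u)=\min\big(\norm{Pu}_{LE^*[J]},\,\mu^{-1}\norm{Pu}_{L^1L^2[J]}\big).
\]
Summing geometric series, we find that
\begin{equation}\label{geom}
\norm{u}_{X(-\infty,0]}=\mu^{-1}\tn{u},\qquad\norm{Pu}_{Y(-\infty,0]}\le2\mu^{-1}\mathcal F(u).
\end{equation}
Likewise, any norm of $L^2$ type in time over $(-\infty,0]$ is $\mu^{-1}$ times the norm over $J$. Since $\norm{\partial u(-n)}\to0$, estimates on $[-n,0]$ pass in the limit to estimates on $J$ that are uniform in $z$.

\begin{proof}[Proof of necessity in Theorem \ref{main}]
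Assume \eqref{LED}. The ray condition follows from Theorem \ref{HF thm}. By \eqref{geom}, every $z$-function satisfies $\tn{u}\lesssim\mathcal F(u)$, which excludes growing modes.

Suppose that $u$ is a resonant mode with multiplier $z$. For $0<\eta<1$, let $u_\eta=e^{\eta(t-r)}u$. By \eqref{comm}, on $J\times\R^3$ we have
\[
|Pu_\eta|\lesssim\eta e^{-\eta r/2}E,\qquad E=|\cL_+u|+c(x)\big(|\partial u|+r^{-1}|u|\big).
\]
Hence $u_\eta$ is a $ze^\eta$-function, with $\mu^2\approx\eta$. Set $\Phi(\rho)=\int_J\int_{B_\rho}E^2$. Then $\Phi(\rho)=o(\rho)$ as $\rho\to\infty$, by \eqref{out} and because $\kappa(\rho)\to0$. Therefore
\[
\mathcal F(u_\eta)^2\lesssim\eta\int_J\int e^{-\eta r}E^2\,dxdt=\eta^2\int_0^\infty e^{-\eta\rho}\Phi(\rho)\,d\rho\longrightarrow0\qquad\text{as }\eta\to0.
\]
It follows that $\tn{u_\eta}\to0$. This is impossible, as $u_\eta\to u\ne0$ in $L^2_{\mathrm{loc}}$.
\end{proof}

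Sufficiency rests on the following uniform resolvent bound.

\begin{Lemma}\label{res}
Assume that the ray condition holds and that there are no growing or resonant modes. For each $Z_0>1$, we have $\tn{u}\lesssim\mathcal F(u)$ uniformly over all $z$-functions with $1<|z|\le Z_0$.
\end{Lemma}

\begin{proof}
By \eqref{HF}, Lemma \ref{rad}, and \eqref{geom}, every $z$-function satisfies
\begin{align}
\tn{u}&\lesssim\norm{u}_{L^2(J\times B_R)}+\mathcal F(u),\label{fl1}\\
\frac1\rho\int_J\int_{B_\rho}|\cL_+u|^2\,dxdt&\lesssim\mathcal F(u)\tn{u}+\kappa(\rho)\tn{u}^2.\label{fl2}
\end{align}
If the lemma fails, there are $z_n$-functions $u_n$ with $\tn{u_n}=1$, $\mathcal F(u_n)\to0$, and $z_n\to z$. They are bounded in $H^1_{\mathrm{loc}}(\R^4)$. A subsequence therefore converges weakly there, and strongly in $L^2_{\mathrm{loc}}$, to some $u\in LE^1[J]$. We have $Pu=0$ and $u(t+1)=zu(t)$, and $u\neq0$ by \eqref{fl1}.

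If $|z|=1$, then \eqref{fl2} and weak lower semicontinuity give $\rho^{-1}\int_J\int_{B_\rho}|\cL_+u|^2\lesssim\kappa(\rho)$. Thus $u$ is a resonant mode. If $|z|>1$, then $\mu$ stays away from zero along the sequence, so $\partial u$ is in $L^2$ on bounded time slabs. The same is true of $u$, because
\begin{equation}\label{L2}
(z-1)u(t)=\int_t^{t+1}\partial_tu\,dt'.
\end{equation}
Thus $u$ is a growing mode. Both cases contradict the hypothesis.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
\emph{Step 1: solutions grow subexponentially.} Let $\cM:\cE\to\cE$ map $u[-1]$ to $u[0]$ for solutions of $Pu=0$. We show that its spectral radius is at most $1$. If not, then some $z$ with $|z|>1$ lies on the boundary of its spectrum. There are then unit vectors $\mathbf w_n\in\cE$ with $\mathbf e_n=(\cM-z)\mathbf w_n\to0$.

Let $w_n$ and $e_n$ be the homogeneous solutions with $w_n[-1]=\mathbf w_n$ and $e_n[0]=\mathbf e_n$. Let $\phi(t)$ be smooth, equal to $0$ near $-1$ and to $1$ near $0$. The function $u_n=w_n-\phi e_n$ on $J$ satisfies $u_n[0]=zu_n[-1]$, so it extends to a $z$-function. Moreover, $Pu_n=-[P,\phi]e_n\to0$ in $L^1L^2[J]$. Lemma \ref{res} gives $\norm{\partial u_n}_{L^\infty L^2[J]}\to0$, and then \eqref{L2} gives $\norm{u_n(-1)}\to0$. This contradicts $\norm{u_n[-1]}_\cE=1$.

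\emph{Step 2: reduction to a localized forcing.} Let $Pu=0$ and $u[s]\in\cE$. By Proposition \ref{finite}, it suffices to show that
\begin{equation}\label{goal}
N_{[s,\infty)}(u)\lesssim\norm{u[s]}_\cE,
\end{equation}
uniformly in $s$. Solve $\widetilde Pw=0$ with $w[s]=u[s]$, so that $\norm{w}_{X[s,\infty)}\lesssim\norm{u[s]}_\cE$. Now let $\phi(t)$ be a translate of a fixed smooth function, with $\phi=0$ for $t\le s$ and $\phi=1$ for $t\ge s+1$. Set $y=\phi\,(u-\chi_{>R_0}w)$. Then
\[
f:=Py=-\phi[P,\chi_{>R_0}]w+[P,\phi](u-\chi_{>R_0}w).
\]
The data and the forcing of $u-\chi_{>R_0}w$ are supported in $B_{2R_0}$. By finite speed of propagation, $f$ is supported in a fixed spatial ball, and $\norm{f}_{L^2(\R^4)}\lesssim\norm{u[s]}_\cE$. By Step 1, and since $\norm{w[t]}_\cE$ grows at most linearly, $\norm{y[t]}_\cE$ grows more slowly than any exponential.

\emph{Step 3: the Floquet transform.} For $1<|z|\le2$, the series
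\[
y_z(t)=\sum_{k\in\Z}z^{-k}y(t+k),\qquad f_z(t)=\sum_{k\in\Z}z^{-k}f(t+k)
\]
converge, and $y_z$ is a $z$-function with $Py_z=f_z$. Lemma \ref{res} and the support of $f$ give $N_J(y_z)\lesssim\norm{f_z}_{L^2L^2[J]}$. Square this and integrate in $\arg z$. By Parseval's identity,
\[
\sum_k|z|^{-2k}N_{J+k}(y)^2\lesssim\sum_k|z|^{-2k}\norm{f}_{L^2L^2[J+k]}^2.
\]
Letting $|z|\to1$ yields $N_\R(y)\lesssim\norm{u[s]}_\cE$. Since $u=y+\chi_{>R_0}w$ for $t\ge s+1$, and the energy inequality handles $[s,s+1]$, we obtain \eqref{goal}.
\end{proof}

\subsection{Stationary and Slowly Varying Operators}
\begin{proof}[Proof of Theorem \ref{stat thm}]
Regard $P$ as having period $1$. By Theorem \ref{main} and Proposition \ref{dyn}, we need only show that (2) is equivalent to the absence of growing and resonant modes.

If $\omega\in\R\setminus\{0\}$ and $e^{i\omega t}u\in LE^1[0,1]$, then $u/r\in L^2$. So \eqref{out} for $e^{i\omega t}u$ is equivalent to the radiation condition in the definition of a resonance. Also, a time-independent $u\in\dot H^1$ lies in $LE^1[0,1]$ and satisfies \eqref{out}, by Hardy's inequality. Hence a failure of (2) produces a growing or resonant mode $e^{i\omega t}u$.

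Conversely, let $U$ be a growing or resonant mode with multiplier $z$. For some $\omega$ with $e^{i\omega}=z$, the Fourier coefficient $u=\int_0^1e^{-i\omega t}U\,dt$ is non-zero. It solves $P_\omega u=0$, and by Cauchy--Schwarz, $e^{i\omega t}u$ is a mode of the same type as $U$. If $\omega\ne0$, this violates (2).

If $\omega=0$, we must show that $u\in\dot H^1$. By Hardy's inequality, $\widetilde P_0$ is a small perturbation of $-\Delta:\dot H^1\to\dot H^{-1}$, provided that $R_0$ was chosen large. Thus there is a $w\in\dot H^1$ with $\widetilde P_0w=[P_0,\chi_{>R_0}]u$. The function $\chi_{>R_0}u-w$ is then either zero or a resonant mode of $\widetilde P$. As $\widetilde P$ satisfies local energy decay, Theorem \ref{main} shows that it is zero. So $u\in\dot H^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{slow}]
By Theorem \ref{main}, each $P'\in\cK$ satisfies \eqref{LED} with some constant. By periodicity, for any $\delta>0$, the members of $\cK$ sufficiently near $P'$ are $\delta$-close to it at all times. Theorem \ref{stab thm} thus shows that the constant is locally bounded on $\cK$. Since $\cK$ is compact, it is bounded by some $K$. Now apply Theorem \ref{stab thm} with this $K$.
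\end{proof}

\subsection{Two Examples}
The first example uses the amplification mechanism of Colombini and Rauch \cite{CR08} to show that geometric control is not enough for time-dependent metrics.

\begin{example}\label{ex1}
Let $P=\partial_t^2-\nabla\cdot\mathsf c^2\nabla+a\partial_t$ with $a=\frac12\chi_{<2}$. Take $\mathsf c(t,x)$ smooth, positive, $2\pi$-periodic in $t$, and equal to $1$ for $r\ge2$. Near the unit circle in the plane $x^3=0$, with polar angle $\varphi$, let
\[
\mathsf c=r\big(1-\tfrac12\sin(\varphi-t)\big).
\]
The field $\partial_t$ is time-like. Rays are straight outside $B_2$, so a segment in a fixed ball spends all but a bounded amount of time where $a=\frac12$. Geometric control therefore holds uniformly.

The rays with $\tau=-\mathsf c|\xi|$ solve $\dot x=\mathsf c\,\xi/|\xi|$ and $\dot\xi=-|\xi|\nabla\mathsf c$. Along $x(t)=(\cos t,\sin t,0)$, we have $\mathsf c=1$ and $\nabla\mathsf c=x-\frac12\dot x$. So this curve, with $\xi(t)=e^{t/2}\dot x(t)$, is a trapped ray. On it $\sigma=e^{t/2}$ and $\ed=\frac12$, whence $G\equiv1$. By Theorem \ref{HF thm}, both \eqref{LED} and \eqref{HF} fail.

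By Lemma \ref{beam}, \eqref{HF} fails even if $\norm{\partial u(T)}$ is added to its right side. As we read it, the two-point estimate of \cite[Theorem 2.4(i)]{AT26} therefore needs a further hypothesis relating $a$ to $\partial_tg$.
\end{example}

For undamped waves, an ergoregion without a horizon leads to Friedman's instability; see \cite{Mos16}. The second example shows that lower-order terms can restore local energy decay.

\begin{example}\label{ex2}
Let $\varepsilon>0$ be a small absolute constant. Let $U(t,x)$ be a smooth real vector field with bounded derivatives, supported in $\{r<R_1\}$, such that $|U|\le2$ and $|\nabla_xU|\le\varepsilon/(5\ip{x})$. For $R\geq R_1$, with both radii powers of $2$, set
\[
P=(\partial_t+U\cdot\nabla+\phi)^2-\Delta,\qquad\phi=\varepsilon\ip{x}^{-1}\chi_{<R}.
\]
The metric is $-dt^2+|dx-U\,dt|^2$, so $\partial_t$ is space-like where $|U|>1$. Since $\int_0^\infty\ip{r}^{-1}dr=\infty$, we can have $|U(t,0)|=2$ if $R_1$ is large. The field $U$ may be stationary, or $\partial_tU$ may be large. We claim that \eqref{LED} holds once $R$ is large enough.

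Let $Pu=0$ on $I=[s,T]$, and put $w=(\partial_t+U\cdot\nabla+\phi)u$. By Hardy's inequality, $\norm{w}^2+\norm{\nabla u}^2\approx\norm{\partial u}^2$ with absolute constants. Integrating by parts,
\begin{align*}
\frac d{dt}\big(\norm{w}^2+\norm{\nabla u}^2\big)&=\int(\operatorname{div}U-2\phi)(|w|^2+|\nabla u|^2)-2\re\big(\partial_jU^k\partial_ku\,\overline{\partial_ju}\big)+\Delta\phi\,|u|^2\,dx\\
&\le\int-\phi\,(|w|^2+|\nabla u|^2)+\Delta\phi\,|u|^2\,dx.
\end{align*}
Here $\Delta\phi=-3\varepsilon\ip{x}^{-5}$ on $B_R$, and $\Delta\phi=O(\varepsilon R^{-3})$ on $B_{2R}\setminus B_R$. Define
\[
E=\sup_I\norm{\partial u}^2,\qquad N=\norm{u}_{H^1(I\times B_{R_1})}^2,\qquad S=\frac1R\int_I\int_{B_{8R}}|\partial u|^2+r^{-2}|u|^2\,dxdt.
\]
Below, $C$ is absolute, while $c',C'>0$ depend on $\varepsilon$, $U$, and $R_1$ but not on $R$. The differential inequality gives
\[
E+c'N\le C\big(\norm{\partial u(s)}^2+\varepsilon S\big).
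\]
We may take $c_j\le C'$ for $2^j<R_1$, $c_j\le C\varepsilon$ for $R_1\le2^j<2R$, and $c_j=0$ otherwise. Lemma \ref{rad} with $\rho=8R$, together with \eqref{hardy}, then gives
\[
S\le C(E+\varepsilon S)+C'R^{-1}(E+N).
\]
Taking $\varepsilon$ small and then $R$ large, we conclude that $S\lesssim\norm{\partial u(s)}^2$ uniformly in $I$. Since $P=\Box$ outside $B_{2R}$, we may take $R_0=4R$. Thus $\sup_LK_L(P)<\infty$, and Proposition \ref{finite} proves the claim.
\end{example}

\end{document}
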